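\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ut}{\underline{t}}
\newcommand{\e}{\underline{1}}
\newcommand{\PP}{\mathcal P}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}

\title{Completely Symmetric Good Semigroups\\ with the Same Poincar\'e Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

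\begin{document}
\maketitle

\begin{abstract}
Delgado proved that a completely symmetric good semigroup $S\subset\Z^r_{\ge0}$ is
determined by its Poincar\'e series $P_S$ if $r\le3$, and in general by $P_S$ together
with all the numbers $\xi_{ij}$, the combinatorial intersection multiplicities. He
asked whether $P_S$ always suffices. We prove that it does for every
$r\not\equiv1\pmod3$. For arbitrary $r$ we prove that $P_S$ and any one of the numbers
$\xi_{ij}$ determine $S$, that at most two completely symmetric semigroups have the same
series, and that the semigroup of a plane curve shares its series with no other
completely symmetric semigroup. These results follow from an explicit description of
the numbers $\xi_{ij}$ of two different semigroups with the same series. Whether such a
pair exists for some $r\equiv1\pmod3$ is not decided.
\end{abstract}

\section*{Introduction}

The orders of the functions on a reduced curve singularity along its $r$ branches form
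a subsemigroup of $\Z^r_{\ge0}$. The \emph{good semigroups} of \cite{BDF} have the same
formal properties, whether or not they come from a curve, and each of them has a
Poincar\'e series $P_S(\ut)$. For a plane curve with $r\ge2$ this series is the Alexander
polynomial of the link \cite{CDG}. By a theorem of Yamamoto \cite{Yam}, it therefore
distinguishes the semigroups of plane curves from one another.

Delgado \cite{D} looked for a combinatorial version of this fact. He introduced the
\emph{completely symmetric} semigroups, for which the number $\xi_{ij}$ of maximal
elements of the projection $S_{\{i,j\}}$ behaves as an intersection multiplicity and
$P_S$ satisfies the formula of Torres \cite{Tor}. He showed that such a semigroup is
determined by $P_S$ and the $\binom r2$ numbers $\xi_{ij}$, and by $P_S$ alone if
$r\le3$. He left open whether $P_S$ suffices for $r\ge4$, even when $P_S$ is the series
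of a plane curve with smooth branches.

We prove the following statements within the class of completely symmetric semigroups
(Corollary~\ref{cor:main}).
\begin{itemize}
\item If $r\not\equiv1\pmod 3$, then $P_S$ determines $S$.
\item For every $r$, the series $P_S$ and any single number $\xi_{ij}$ determine $S$.
\item For every $r$, at most two semigroups have the same series.
\item For every $r$, the semigroup of a plane curve is determined by its series.
\end{itemize}
They follow from Theorem~\ref{thm:main}, which gives the only possible form of the
numbers $\xi_{ij}$ of two different semigroups with the same series. This form requires
$r=3n+1$. We do not know whether it occurs, so Delgado's question is not completely
settled for these values of $r$.

\medskip

The paper is organized as follows. Section~\ref{sec:good} collects what we need from
\cite{D} and extracts cyclotomic factors from the projection formula.
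Section~\ref{sec:tree} identifies the first term of $P_S$ at $(1,\dots,1)$ with a sum
over spanning trees. The corresponding formula for links is known: see Hoste \cite{Hos}
for one variable, and Rozansky \cite{Roz} and Buryak \cite{Bur} for several. The same
polynomial was studied, in connection with stability, by Cherkashin, Petrov and Prozorov
\cite{CPP,PC}. Our way of enlarging prime sets is adapted from the theory of
2-structures of Ehrenfeucht and Rozenberg \cite{ER}.

The tree polynomial does not determine the numbers $\xi_{ij}$. In
Section~\ref{sec:blocks} we combine it with their $p$-adic orders and reduce every
ambiguity to a configuration of four blocks, permuted by a permutation $\sigma$. In
Section~\ref{sec:arith} we use the position of the maximal elements to exclude the
permutations with a cycle of even length. The same argument excludes the configurations
to which further indices could be added. Only the identity and the $3$-cycles remain,
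and this is the origin of the congruence. Section~\ref{sec:recover} contains the main
theorem.

\section{Good semigroups and their projections}\label{sec:good}

Let $I=\{1,\dots,r\}$. We write $\alpha_J$ and $S_J$ for projections to the coordinates
in $J\subset I$, $\e_J$ for the indicator vector of $J$, and $\e=\e_I$. We often omit the
braces around a single index.

\begin{definition}
A submonoid $S\subset\Z^r_{\ge0}$ is a (local) \emph{good semigroup} if it has the
following properties. It is closed under coordinatewise minimum and contains a translate
of $\Z^r_{\ge0}$. Its only element with a zero coordinate is $0$. If $\alpha,\beta\in S$
and $\alpha_i=\beta_i$, then some $\gamma\in S$ has $\gamma_i>\alpha_i$ and
$\gamma_j\ge\min(\alpha_j,\beta_j)$ for all $j$, with equality when $\alpha_j\ne\beta_j$.
\end{definition}

We say that $\beta$ \emph{dominates} $\alpha$ if $\beta_i=\alpha_i$ for one index $i$ and
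$\beta_j>\alpha_j$ for all $j\neq i$. An element of $S$ is \emph{maximal} if no element
of $S$ dominates it. Let $\tau$ be the least vector with $\tau+\e+\Z^r_{\ge0}\subset S$.
The semigroup is \emph{symmetric} if it consists exactly of the $\alpha\in\Z^r$ such that
no element of $S$ dominates $\tau-\alpha$. It is \emph{completely symmetric} if all the
$S_J$, $J\ne\emptyset$, are symmetric.

The coefficient of $\ut^\alpha$ in the Poincar\'e series $P_S$ is $\sum(-1)^{\#X}$. Here
$X$ runs over the subsets of $I\setminus i$ for which some $\beta\in S$ satisfies
$\beta_i=\alpha_i$ and $\beta\ge\alpha+\e_X$, and the sum does not depend on $i$
\cite[Theorem 2.18]{D}. We put $P_J=P_{S_J}$. For a single index,
$P_i=\sum_{s\in S_i}t^s=Q_i(t)/(1-t)$ with $Q_i\in\Z[t]$ and $Q_i(1)=1$. The number of
maximal elements of $S_{\{i,j\}}$ is $\xi_{ij}\ge1$, and $\xi_k=(\xi_{kj})_{j\ne k}$ is
the \emph{row} of $k$.

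\begin{theorem}[Delgado]\label{thm:D}
Let $S$ be completely symmetric and $\emptyset\neq J\subset I$.
\begin{enumerate}
\item[(a)] If $\#J\ge2$, then $P_J$ is a polynomial with constant term $1$, supported on
maximal elements of $S_J$. If $\#J=2$, every maximal element has coefficient $1$.
\item[(b)] Putting $t_n=1$ in $P_S$ for all $n\notin J$ gives
$P_J\prod_{n\notin J}(1-\ut^{(\xi_n)_J})$.
\item[(c)] $(\xi_n)_J\in S_J$ for $n\notin J$.
\item[(d)] The map $\alpha\mapsto\alpha_j$ is a bijection from the maximal elements of
$S_{\{i,j\}}$ onto the least elements of $S_j$ in the residue classes modulo $\xi_{ij}$.
\item[(e)] $P_S$ and the array $\xi=(\xi_{ij})$ determine $S$.
\end{enumerate}
\end{theorem}

In \cite{D}, (a) is contained in Propositions 2.8 and 2.20, (b) is Corollary 4.23, (c) is
Proposition 4.5 applied to $S_{J\cup n}$, (d) follows from Theorem 3.16 and Remark 4.2,
and (e) is Theorem 5.2.

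\begin{notations}
In the rest of the paper $S,S'\subset\Z^r_{\ge0}$ are completely symmetric and
$P_S=P_{S'}$. The objects attached to $S'$ are written $\xi'$, $P'_J$ and so on, and
$\rho_{ij}=\xi'_{ij}/\xi_{ij}$. By Theorem~\ref{thm:D}(b),
\begin{equation}\label{eq:torres}
P_J\prod_{n\notin J}\bigl(1-\ut^{(\xi_n)_J}\bigr)
=P'_J\prod_{n\notin J}\bigl(1-\ut^{(\xi'_n)_J}\bigr).
\end{equation}
The symbol $\ord$ denotes the order at a prime number $p$, extended to the positive real
numbers that have a rational power. We write $\propto$ for equality up to a nonzero
constant.
\end{notations}

Since $Q_k(1)=1$ and the cyclotomic polynomial $\Phi_{p^s}$, $s\ge1$, takes the value $p$
at $1$, no root of unity of prime power order is a root of $Q_k$.

\begin{lemma}\label{lem:rows}
For every $k$ and $p$, the lists $(\ord\xi_{kn})_{n\ne k}$ and
$(\ord\xi'_{kn})_{n\ne k}$ agree up to a permutation.
\end{lemma}

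\begin{proof}
Take $J=\{k\}$ in \eqref{eq:torres} and compare the multiplicities of $\Phi_{p^s}$ for
all $s\ge1$.
\end{proof}

Let $\#J\ge2$, and consider a ray containing some of the vectors $(\xi_n)_J$,
$(\xi'_n)_J$, $n\notin J$. We call these vectors the \emph{rows on the ray}. Write them
as $e_n\gamma$ and $e'_n\gamma$ respectively, where $\gamma$ is the positive generator of
the group they generate. Write, in lowest terms,
\begin{equation}\label{eq:psi}
\frac{\prod(1-z^{e'_n})}{\prod(1-z^{e_n})}=\frac{\Psi(z)}{\Psi'(z)},
\end{equation}
where $\Psi,\Psi'$ are products of cyclotomic polynomials up to sign. Given $p$, a
\emph{top row} is a row on the ray whose multiplier $e_n$ or $e'_n$ has the largest order
among all these multipliers.

\begin{lemma}\label{lem:forced}
\begin{enumerate}
\item[(1)] $\Psi(\ut^\gamma)$ divides $P_J$.
\item[(2)] Let $H=\{k,l\}$. Assume that $J=H$, or that $J=H\cup m$ and $(\xi_m)_H$ is not
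parallel to $\gamma_H$. Then $\Psi(\ut^{\gamma_H})$ divides $P_H$.
\item[(3)] Assume in addition that the ray has as many rows of $\xi$ as of $\xi'$, but
more top rows of $\xi'$ than of $\xi$. Then every top row $\eta$ satisfies
$\ord\eta_k\le\ord\xi_{kl}$ and $\ord\eta_l\le\ord\xi_{kl}$.
\end{enumerate}
The same statements hold with $S$ and $S'$ exchanged.
\end{lemma}

\begin{proof}
Binomials $1-\ut^\alpha$ with non-parallel exponents are coprime. This gives (1), by
\eqref{eq:torres}, and (2), by putting $t_m=1$. In (3) the largest order $s$ of a
multiplier is positive, and $\Phi_{p^s}$ divides $\Psi$. Hence $\Phi_{p^s}(t^{\gamma_k})$
divides $P_H(t,1)=Q_k(t)(1-t^{\xi_{kl}})/(1-t)$. Evaluating at a root of unity of order
$p^{s+\ord\gamma_k}$ gives $\ord\eta_k=s+\ord\gamma_k\le\ord\xi_{kl}$. The argument for
$l$ is the same.
\end{proof}

\section{The tree polynomial}\label{sec:tree}

In this section we study the first term of $P_S$ at $(1,\dots,1)$. For $\#J\ge2$ put
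\[
K_J(x)=\sum_T\ \prod_{\{i,j\}\in T}\xi_{ij}\ \prod_{i\in J}x_i^{\deg_T(i)-1},
\]
where $T$ runs over the trees with vertex set $J$. The definition makes sense for any
symmetric real array. The polynomial is homogeneous of degree $\#J-2$, and the
coefficient of $x_i^{\#J-2}$ is $\prod_{j\in J\setminus i}\xi_{ij}$. \emph{Rescaling}
$\xi_{ij}$ to $u_iu_j\xi_{ij}$ replaces $K_J(x)$ by $(\prod u_i)K_J((u_ix_i)_i)$. Putting
$x_n=0$ selects the trees in which $n$ is a leaf, so for $H\subset J$, $\#H\ge2$,
\begin{equation}\label{eq:delete}
K_J\big|_{x_{J\setminus H}=0}=K_H\prod_{n\in J\setminus H}(\xi_n\cdot x_H).
\end{equation}
Note that a polynomial of degree less than $\#J$ is determined by its restrictions to the
coordinate hyperplanes.

\begin{proposition}\label{prop:K}
The term of lowest degree of $P_J((e^{-x_i})_i)$ is $K_J$. In particular $K_I=K'_I$.
\end{proposition}

\begin{proof}
For $\#J=2$ this says that $P_J(1,1)=\xi_{ij}$. In general, Theorem~\ref{thm:D}(b),
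\eqref{eq:delete} and induction show that the Taylor polynomial of degree $\#J-2$ agrees
with $K_J$ on each coordinate hyperplane.
\end{proof}

Consequently,
\begin{gather}
K_J\prod_{n\notin J}(\xi_n\cdot x_J)=K'_J\prod_{n\notin J}(\xi'_n\cdot x_J),
\label{eq:KJ}\\
\prod_{n\ne k}\rho_{kn}=1\qquad(k\in I).\label{eq:prod}
\end{gather}
For $\#J=2$, \eqref{eq:KJ} shows that every ray has as many rows of $\xi$ as of $\xi'$.

\begin{definition}
A \emph{split} of $J$ is a partition $J=B\sqcup C$ into nonempty sets such that
$\xi_{kl}=\lambda_k\mu_l$ for $k\in B$, $l\in C$, with $\lambda,\mu$ positive. The set $J$
is \emph{prime} if $\#J\ge4$ and it has no split with $\#B,\#C\ge2$. An index $k$ is a
\emph{twin} of $i$ in $J$, with factor $\lambda$, if $\xi_{kj}=\lambda\xi_{ij}$ for all
$j\in J\setminus\{i,k\}$. Unless otherwise stated, these notions refer to $\xi$.
\end{definition}

The case of twins in the next lemma is in \cite{CPP,PC}.

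\begin{lemma}\label{lem:split}
Given a split, adjoin to $B$ a new index $*$ with row $\lambda$, and to $C$ a new index
$*$ with row $\mu$. Then
\[
K_J=K_{B\cup *}(x_B,\mu\cdot x_C)\,K_{C\cup *}(x_C,\lambda\cdot x_B).
\]
In particular, $K_J$ has a linear factor if $\#J\ge3$ and $J$ contains twins.
\end{lemma}

\begin{proof}
If $B$ or $C$ has one element, this is the rescaling rule. Otherwise both sides agree on
each coordinate hyperplane, by \eqref{eq:delete} and induction.
\end{proof}

We call $I$ an \emph{inflation} of $J$ if $I=\bigsqcup_{i\in J}B_i$ with $i\in B_i$, and
$\xi_{kl}=\lambda_k\lambda_l\xi_{ij}$ for $k\in B_i$, $l\in B_j$, $i\ne j$, where
$\lambda_k>0$ and $\lambda_i=1$ for $i\in J$. Put $y_i=\sum_{k\in B_i}\lambda_kx_k$.
Applying the lemma to one block after another gives
\begin{equation}\label{eq:inflation}
K_I=K_J(y)\prod_{i\in J}K_{B_i\cup*}(x_{B_i},\xi_i\cdot y).
\end{equation}

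\begin{lemma}\label{lem:linear}
If $J$ is prime, then $K_J$ has no linear factor.
\end{lemma}

\begin{proof}
By \eqref{eq:delete} with $\#H=2$, a linear factor can be taken with positive
coefficients. After rescaling it is $s=\sum x_i$. We prove by induction on $\#J\ge3$ that,
if $s$ divides $K_J$, then for some $c$ the graph $G_c$ of the pairs with $\xi_{ij}\ne c$
has at least three components. For $\#J\ge4$ this gives a split with both parts of size
at least $2$.

Suppose first that the row of some $k$ is constant on $J\setminus k$, with value $c$. Put
$\zeta_{ij}=\xi_{ij}-c$ on $J\setminus k$, and let $K^\zeta$ be the tree polynomial of
this array. Let $M$ be the matrix indexed by $J\setminus k$ with off-diagonal entries
$-\zeta_{ij}x_j$ and zero row sums. The matrix-tree theorem gives
\[
x_kK_J=\det\bigl(cs\,\mathrm{Id}+M-c\,\e\,x_{J\setminus k}^{\mathsf T}\bigr).
\]
The vector $\e$ is an eigenvector of this matrix, with eigenvalue $cx_k$. Thus
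$K_J=c\det(cs\,\mathrm{Id}+\overline M)$, where $\overline M$ is induced by $M$ modulo
$\e$. Now $\det\overline M$ is the sum of the principal cofactors of $M$, which is
$(s-x_k)K^\zeta$ by the same theorem. Putting $s=0$ we get $K^\zeta=0$. An array whose
nonzero entries form a connected graph has a nonzero tree polynomial, as one sees from
\eqref{eq:delete} by deleting a vertex that does not disconnect the graph. So $G_c$ is
disconnected on $J\setminus k$, and $k$ is a further component.

If no row is constant, then $s-x_k$ divides $K_{J\setminus k}$ for every $k$, and in
particular $\#J\ge4$. Induction gives a number $c_k$ for each $J\setminus k$. Both
$G_{c_k}$ and $G_{c_l}$ are disconnected on $J\setminus\{k,l\}$. Since the complement of
a disconnected graph is connected, $c_k=c_l$; call this number $c$. The graph $G_c$ has no
isolated vertex, so one can delete a vertex without changing its number of components.
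This number is therefore at least three.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $J\subset I$ be prime and let $k,l\notin J$ be distinct.
\begin{enumerate}
\item[(1)] $K'_J\propto K_J$. In particular $\prod_{j\in J\setminus i}\rho_{ij}$ does not
depend on $i\in J$, and $J$ contains no twins for $\xi'$.
\item[(2)] If $J\cup k$ is prime, then $\rho_{kj}$ does not depend on $j\in J$.
\item[(3)] Otherwise $k$ is a twin in $J\cup k$ of a unique $i\in J$, with a factor
$\lambda_k$. It is also a twin of $i$ for $\xi'$, with the same factor.
\item[(4)] Let $k,l$ be twins of $i\ne j$ as in (3). If $J\cup\{k,l\}$ is not prime, then
$\xi_{kl}=\lambda_k\lambda_l\xi_{ij}$. Whenever this equality holds, it also holds for
$\xi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from \eqref{eq:KJ} and Lemmas~\ref{lem:linear} and \ref{lem:split}. For (2),
apply (1) to $J$ and to $J\cup k$, and put $x_k=0$.

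(3) One part of a split of $J\cup k$ with both parts of size at least $2$ meets $J$ in a
single element $i$, so it is $\{i,k\}$. The index $i$ is unique because $J$ contains no
twins. Let $\widetilde K$ be $K_J$ with $x_i$ replaced by $x_i+\lambda_kx_k$. It divides
$K_{J\cup k}$ and has no linear factor, so \eqref{eq:KJ} gives
$K'_{J\cup k}=\widetilde KL$ with $L$ linear. By \eqref{eq:delete},
$L|_{x_k=0}\propto\xi'_k\cdot x$ and $L|_{x_i=0}\propto\xi'_i\cdot x$. Hence $k$ is a twin
of $i$ for $\xi'$, with some factor $\lambda'$. When all the other variables vanish,
$K'_{J\cup k}$ is proportional to a power of $x_i+\lambda'x_k$ and divisible by
$x_i+\lambda_kx_k$. So $\lambda'=\lambda_k$.

(4) Some split of $J\cup\{k,l\}$ has a part of size at least $2$ with at most one element
of $J$. This part cannot contain both $k$ and $l$, for then $i,j$ would be twins in $J$.
So it is $\{i,k\}$ or $\{j,l\}$, and the equality follows. The equality says that $l$ is a
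twin of $j$ with respect to the prime set $(J\setminus i)\cup k$, so (3) transfers it to
$\xi'$.
\end{proof}

A positive array on $Q=\{1,2,3,4\}$ can be written uniquely as $\xi_{ij}=u_iu_ja_{ij}$,
with positive factors and
\begin{equation}\label{eq:abc}
a_{12}=a_{34}=a,\quad a_{13}=a_{24}=b,\quad a_{14}=a_{23}=c,\quad abc=1 .
\end{equation}
The set $Q$ is prime exactly when $a,b,c$ are distinct, that is, when the three products
$\xi_{12}\xi_{34}$, $\xi_{13}\xi_{24}$, $\xi_{14}\xi_{23}$ are distinct.

\begin{lemma}\label{lem:four}
If $Q$ is prime, then either $\rho$ is constant on $Q$, or
$\xi'_{ij}=\kappa u_iu_j/a_{ij}$ on $Q$ for some $\kappa>0$.
\end{lemma}

\begin{proof}
With $y_i=u_ix_i$, the polynomial $K_Q$ is proportional to
\[
\sum y_i^2+\Bigl(\frac bc+\frac cb\Bigr)(y_1y_2+y_3y_4)
+\Bigl(\frac ac+\frac ca\Bigr)(y_1y_3+y_2y_4)
+\Bigl(\frac ab+\frac ba\Bigr)(y_1y_4+y_2y_3).
\]
So $K'_Q\propto K_Q$ gives $u'\propto u$, and shows that $\log a',\log b',\log c'$ have
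the same mutual distances as $\log a,\log b,\log c$. Both triples have sum zero, so they
are equal or opposite.
\end{proof}

\section{Reduction to four blocks}\label{sec:blocks}

We call the pair $(S,S')$ \emph{connected} if $r\ge2$ and the pairs $\{k,l\}$ with
$\rho_{kl}\ne1$ form a connected graph on $I$. By \eqref{eq:prod} this forces $r\ge4$.
\emph{In this section and the next one, the pair is assumed to be connected.}

\begin{lemma}\label{lem:cut}
There is no nonempty $B\subsetneq I$ such that $\rho$ is constant on
$B\times(I\setminus B)$ and $K'_{B\cup l}\propto K_{B\cup l}$ for some $l\notin B$.
\end{lemma}

\begin{proof}
Let $\rho_0$ be the constant and $k\in B$. The coefficients of the pure powers of $x_k$
and $x_l$ give $\prod_{n\in(B\cup l)\setminus k}\rho_{kn}=\rho_0^{\#B}$. Then
\eqref{eq:prod} reads $\rho_0^{r-1}=1$, against connectedness.
\end{proof}

\subsection{Arrays without prime quadruples}

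Such arrays are built up by adding twins \cite{PC}. We prove the description that we
need.

\begin{lemma}\label{lem:tree}
Assume that no quadruple is prime. Then there are a tree $T$ with set of leaves $I$, whose
inner vertices $w$ have valency $\val(w)\ge3$, and vectors $\nu_w\in\Q_{>0}^I$, with the
following properties.
\begin{enumerate}
\item[(a)] $\xi_{kl}/(\nu_w(k)\nu_w(l))$ is the same for all leaves $k,l$ separated by
$w$.
\item[(b)] For an inner edge $ww'$, the function $\nu_{w'}/\nu_w$ is constant on the
leaves on each side of the edge, with two different values. We call the quotient of the
larger by the smaller the \emph{ratio} of the edge.
\item[(c)] For $\#J\ge2$, $K_J\propto\prod_w(\nu_w\cdot x_J)^{\val_J(w)-2}$, where the
inner vertices and their valencies are those of the subtree spanned by $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $o\in I$ and give $\{k,l\}\subset I\setminus o$ the colour
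$\xi_{kl}/(\xi_{ok}\xi_{ol})$. No triangle has three colours. We claim that for each
$Y\subset I\setminus o$ with $\#Y\ge2$ there is a colour $c$ such that the pairs of the
other colours form a disconnected graph on $Y$.

This is clear for $\#Y=2$. Let $c$ work for $Y\setminus y$ but not for $Y$. Then $y$ is
joined to every component by a pair of colour different from $c$, and by the condition
on triangles all such pairs have the same colour $c'$. If all the pairs at $y$ have
colour $c'$, then $c'$ works. Otherwise some component contains adjacent vertices $z,z'$
such that $yz$ has colour $c'$ and $yz'$ has colour $c$, and then $zz'$ has colour $c'$.
Take $z''$ in another component with $yz''$ of colour $c'$. The three products of
opposite colours in $\{y,z,z',z''\}$ are $c^2,cc',c'^2$. So this quadruple is prime, a
contradiction which proves the claim.

Divide $I\setminus o$ into the components given by the claim, and repeat inside each
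component. This gives a rooted tree, to whose root we attach the leaf $o$. Each inner
vertex $w$ has a colour $c(w)$, different from that of its parent. Put $\nu_w(o)=1$ and
$\nu_w(k)=\xi_{ok}\,c(w\wedge k)$, where $w\wedge k$ is the nearest common ancestor. Then
(a) holds with the constant $1/c(w)$, and (b) holds with the values $1$ and $c(w')/c(w)$.

By (a), the row of a leaf is proportional to the vector of its neighbour. So, by
\eqref{eq:delete} and induction, the two sides of (c) are proportional on each coordinate
hyperplane. The constants agree, as the pure powers of the variables show.
\end{proof}

Let $w_0,\dots,w_s$ be a path of inner vertices, and let $X_t$ be the set of leaves whose
nearest vertex on the path is $w_t$. The sets $X_t$ are nonempty. By (b),
\begin{equation}\label{eq:path}
\parbox{0.85\textwidth}{$\nu_{w_s}/\nu_{w_0}$ is constant on each $X_t$, and from
$X_{t-1}$ to $X_t$ it is multiplied or divided by the ratio of $w_{t-1}w_t$.}
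\end{equation}
In particular, different vertices have non-proportional vectors.

\begin{proposition}\label{prop:quadruple}
Some quadruple is prime.
\end{proposition}

\begin{proof}
Assume the contrary. By Lemma~\ref{lem:extend}(1), with $S$ and $S'$ exchanged, no
quadruple is prime for $\xi'$ either. Let $T,T'$ be the two trees. As $K_I=K'_I$, we can
identify their inner vertices so that the valencies agree and the vectors are
proportional. Let $\PP_w$ and $\PP'_w$ be the partitions of $I$ given by the branches at
$w$ in $T$ and $T'$.

\emph{Step 1: $\PP_w\ne\PP'_w$ for all $w$.} Suppose that they are equal, and take a block
$B$ and $l\notin B$. By (a), $\rho$ is constant on $B\times(I\setminus B)$. By
\eqref{eq:path}, the inner vertices in the branch of $B$ are, in both trees, those
$w'\ne w$ for which $\nu_{w'}/\nu_w$ is constant outside $B$. So
$K'_{B\cup l}\propto K_{B\cup l}$ by (c), against Lemma~\ref{lem:cut}.

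\emph{Step 2: all the inner edges of $T$ and $T'$ have the same ratio $\delta$.} Let $ww'$
be an inner edge of $T$, and let $B\in\PP_w$ be its block. Apply \eqref{eq:path} to the
path from $w$ to $w'$ in $T'$. The sets $X_t$ lie alternately in $B$ and in its
complement, and all the edges of the path have the ratio of $ww'$. If
$\widehat B=I\setminus X_0\in\PP'_w$ is the block of the first edge, then
$B\subset\widehat B$ or $B\cup\widehat B=I$. The same holds with the trees exchanged.

If the first alternative always held at $w$, each of $\PP_w,\PP'_w$ would refine the
other. So there are $B_0\in\PP_w$ and $B'_0\in\PP'_w$ with $B_0\cup B'_0=I$. Then
$\widehat B=B'_0$ for every $B$. Indeed, the partitions have at least three blocks, so
otherwise $\widehat B\subsetneq B_0$, which is incompatible with both alternatives. Thus
all the inner edges of $T$ at $w$ have the same ratio, and the assertion follows.

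\emph{Step 3: some $\rho_{kl}$ is of the form $\delta^q$ with $q\in\Q\setminus\Z$.} By
Step 1, $T$ has an inner edge. Let $w$ be an inner vertex of $T$ with exactly one inner
neighbour $w_1$. Let $A$ be the set of leaves adjacent to $w$, and $n=\#A\ge2$. For
$k,l\in A$, the restriction of $K_I$ to the variables $x_k,x_l$ is a power of a linear
form. By (b) and (c), no inner edge of $T'$ separates $k$ from $l$. So the leaves of $A$
have a common neighbour $w'$ in $T'$, and $w'\ne w$ by Step 1, because $\val(w)=n+1$.

On the path from $w$ to $w_1$ in $T'$, the sets $X_t$ lie alternately in $A$ and in its
complement, and one of them contains $A$. Hence that one equals $A$, and no other lies in
$A$. It is not $X_0$, since $w'\ne w$. So either $w'=w_1$, or the path has two edges and
$A=X_1$. In the second case $w'$ is the middle vertex, or is adjacent to it with branch
$A$. Therefore $\nu_{w'}/\nu_w\propto\delta^f$, where the function $f$ is one of
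\[
\pm\e_A,\qquad\pm\e_{X_0},\qquad\pm\e_{X_0}\pm\e_A .
\]
In the last two cases $\#X_0\ge n$, because $\val(w)=n+1$, and $\#X_0+n<r$. Fix $k\in A$.
In all cases $0<|\sum_{l\ne k}f(l)|<r-1$. By (a), $\rho_{kl}=\rho_0\delta^{f(l)}$ for a
constant $\rho_0$, and \eqref{eq:prod} gives the assertion.

\emph{Step 4.} Choose $p$ with $\ord\delta\ne0$, and put
$\chi(x)=\exp(2\pi\sqrt{-1}\,\ord x/\ord\delta)$. As $\chi(\delta)=1$, all the vectors
$\chi(\nu_w)$ are proportional to one vector $\beta$. Hence
$\chi(\xi_{kl})=\alpha_k\beta_l$ and $\chi(\xi'_{kl})=\alpha'_k\beta_l$ for suitable
$\alpha_k,\alpha'_k$. The number $\chi(\rho_{kl})=\alpha'_k/\alpha_k$ is symmetric in
$k,l$, so it is constant. It is not $1$, by Step 3. Lemma~\ref{lem:rows} gives
$(\alpha_k-\alpha'_k)\sum_{l\ne k}\beta_l=0$. So $\sum_{l\ne k}\beta_l=0$ for every $k$,
which forces $\beta=0$, a contradiction.
\end{proof}

\subsection{The four blocks}

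We call a prime set $J$ \emph{anchored} at $i\in J$ if $\rho_{ij}$ does not depend on
$j\in J\setminus i$. For a space $V$ of linear forms, $\Sym V$ denotes the algebra it
generates. The factors of a nonzero element of $\Sym V$ lie in $\Sym V$, and
$\Sym V\cap\Sym V'=\Sym(V\cap V')$.

\begin{lemma}\label{lem:anchor}
There are no anchored sets.
\end{lemma}

\begin{proof}
Let $J$ be an anchored set of maximal size, with $\rho_{ij}=\rho_0$ for
$j\in J\setminus i$. By Lemma~\ref{lem:extend}(2) and (3), every $k\notin J$ is a twin of
an element of $J$.

Let $k,l$ be twins of $j\ne j'$, and suppose that $J\cup\{k,l\}$ is prime. We show that it
is anchored at $i$, which is a contradiction. This is clear if $i\notin\{j,j'\}$, so let
$i=j$. By Lemma~\ref{lem:extend}(1), applied to both sets, the numbers
$\prod_{n\in J\setminus m}\rho_{mn}$ and $\rho_{mk}\rho_{ml}$ do not depend on $m\in J$.
For $m\ne i,j'$ the second one is $\rho_0\rho_{mj'}$, so these $\rho_{mj'}$ are all equal.
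Comparing the first one for $m=i$ and $m=j'$ shows that they equal $\rho_0$. Hence
$\rho_{ik}\rho_{il}=\rho_0^2$. As $\rho_{il}=\rho_{ij'}=\rho_0$, also $\rho_{ik}=\rho_0$.

By Lemma~\ref{lem:extend}(4), $I$ is an inflation of $J$ for $\xi$ and $\xi'$, with the
same blocks and factors. The factor of $B_j$ in \eqref{eq:inflation} lies in $\Sym V_j$,
where $V_j$ is spanned by $\xi_j\cdot y$ and the $x_k$, $k\in B_j$. As $J$ contains no
twins for either array, $V_i\cap V_j=V'_i\cap V'_j=0$ for $j\ne i$. Moreover $V_i=V'_i$.
By unique factorization, the factors of $B_i$ in $K_I$ and $K'_I$ are proportional.
Restricting them to the variables of $B_i\cup l$, with $l\in J\setminus i$, gives
$K'_{B_i\cup l}\propto K_{B_i\cup l}$. This contradicts Lemma~\ref{lem:cut}.
\end{proof}

\begin{proposition}\label{prop:blocks}
There are a partition of $I$ into nonempty blocks $B_1,\dots,B_4$, a permutation $\sigma$
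of $\{1,2,3,4\}$, positive numbers $\kappa$ and $u_k$ $(k\in I)$, and distinct $a,b,c$ as
in \eqref{eq:abc}, such that
\begin{equation}\label{eq:blocks}
\begin{aligned}
\xi_{kl}&=u_ku_l\,a_{ij},&\xi'_{kl}&=\kappa u_ku_l\,a_{ij}^{-1}
&&(k\in B_i,\ l\in B_j,\ i\ne j),\\
\xi_{kl}&=u_ku_l\,a_{i\sigma(i)}^{-2},&\xi'_{kl}&=\kappa u_ku_l\,a_{i\sigma^{-1}(i)}^{2}
&&(k,l\in B_i).
\end{aligned}
\end{equation}
Moreover $\#B_{\sigma(i)}=\#B_i$, and $\sigma(i)=i$ if and only if $\#B_i=1$.
\end{proposition}

\begin{proof}
Let $Q=\{1,2,3,4\}$ be prime. It is not anchored, so the second case of
Lemma~\ref{lem:four} holds. By Lemmas~\ref{lem:anchor} and \ref{lem:extend}, every index
outside a prime quadruple is a twin of one of its elements. Let $k,l$ be twins of $1,2$,
and apply this to $l$ and the prime quadruple $\{k,2,3,4\}$. The index $l$ is not a twin
of $k$, because $1,2$ are not twins in $Q$. It is not a twin of $3$, because
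$\rho_{l4}=\rho_{24}\ne\rho_{34}$, and likewise not of $4$. So it is a twin of $2$. It
follows that $I$ is an inflation of $Q$ for both arrays, which gives the first line of
\eqref{eq:blocks}.

Put $y_i=\sum_{k\in B_i}u_kx_k$, $L_i=\sum_{j\ne i}a_{ij}y_j$ and
$L'_i=\sum_{j\ne i}a_{ij}^{-1}y_j$. Up to constants, the factor of $B_i$ in
\eqref{eq:inflation} is $F_i=K_{B_i\cup*}(x_{B_i},L_i)$, where $*$ now has the row
$(u_k)$. If $F'_i$ is the corresponding factor for $\xi'$, then
$\prod F_i\propto\prod F'_i$. Let $V_i$ be spanned by $L_i$ and the $x_k$, $k\in B_i$, and
define $V'_i$ with $L'_i$. Then $V_i\cap V'_i$ is spanned by these $x_k$. For $j\ne i$ we
have $V_i\cap V_j=V'_i\cap V'_j=0$, and $V_i\cap V'_j$ is spanned by
\[
N_{ij}=L_i+a_{ij}^{-2}y_i=a_{ij}^{-1}\bigl(L'_j+a_{ij}^2y_j\bigr).
\]
The polynomial $K_{B_i\cup*}$ contains a pure power of $x_*$, so every irreducible factor
of $F_i$ involves $L_i$. Such a factor divides some $F'_j$, so it is one of the $N_{ij}$.

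If $\#B_i\ge2$ and $m\in B_i$, then \eqref{eq:delete} shows that
$u_mL_i+\sum_{k\in B_i\setminus m}\xi_{mk}x_k$ divides $F_i|_{x_m=0}$. Hence
$\xi_{mk}/(u_mu_k)$ does not depend on $k$. By symmetry it is a constant $c_i$ on $B_i$,
and Cayley's formula gives $F_i\propto(L_i+c_iy_i)^{\#B_i-1}$. So $c_i=a_{ij}^{-2}$ for a
unique $j=\sigma(i)\neq i$. The same reasoning applies to $\xi'$. As the twelve forms
$N_{ij}$ are pairwise non-proportional, comparing the two factorizations gives the
remaining assertions, with $\sigma(i)=i$ when $\#B_i=1$.
\end{proof}

\section{Arithmetic of the blocks and maximal elements}\label{sec:arith}

We keep the notation of Proposition~\ref{prop:blocks}. All the numbers in it have a
rational power, so their orders are defined. Our aim is to prove that $\kappa=1$, that
$\sigma$ is the identity or a $3$-cycle, and that $a,b,c\ne1$.

\subsection{Orders along a cycle}

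Let $j=\sigma(i)\ne i$, and let $\nu\in\R^I$ be the vector of coefficients of $N_{ij}$.
By \eqref{eq:blocks}, outside the coordinate $n$,
\begin{equation}\label{eq:nu}
\xi_n=u_n\nu\quad(n\in B_i),\qquad\xi'_n=\kappa a_{ij}u_n\nu\quad(n\in B_j).
\end{equation}

\begin{lemma}\label{lem:slopes}
Let $k\in B_i$, $l\in B_j$ and $m\notin B_i\cup B_j$. For $J=\{k,l,m\}$, the only rows on
the ray of $\nu_J$ are those in \eqref{eq:nu} with $n\notin J$. The same is true for
$J=\{k,l\}$ if $\sigma(j)\ne i$. In any case, $\xi_m$ and $\xi'_m$ are not parallel to
$\nu$ on $\{k,l\}$.
\end{lemma}

\begin{proof}
Let $(i,j)=(1,2)$, and call $(\eta_l/u_l)/(\eta_k/u_k)$ the slope of a vector $\eta$. The
slope of $\nu$ is $a^3$, which differs from $(b/c)^{\pm1}$ because $a\ne b,c$. The rows
indexed by $B_3\cup B_4$ have slopes $(b/c)^{\pm1}$. The rows $\xi_n$, $n\in B_2$, and
$\xi'_n$, $n\in B_1$, have slopes $1/(a\,a_{2\sigma(2)}^2)$ and
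$1/(a\,a_{1\sigma^{-1}(1)}^2)$. These are again $(b/c)^{\pm1}$ if $\sigma(2)\ne1$. If
$\sigma(2)=1$ and, say, $m\in B_3$, divide the coordinates by $u_k,u_l,u_m$. These rows
are then parallel to $(a,a^{-2},c)$, and $\nu$ becomes $(a^{-2},a,b)$. The two vectors
are not parallel, since $b\ne c$.
\end{proof}

\begin{lemma}\label{lem:orders}
Fix $p$. Put $\theta_n=\ord u_n$ for $n\in B_i$, and $\theta_n=\ord(\kappa a_{ij}u_n)$ for
$n\in B_j$. Then at most one of the numbers $\theta_n$, $n\in B_i\cup B_j$, is smaller
than their maximum $\mu$. In particular, $\mu$ is attained in both blocks.
\end{lemma}

\begin{proof}
Call $n$ \emph{low} if $\theta_n<\mu$. For $k\in B_i$ and $l\in B_j$, the number
$\varepsilon=\ord(\xi_{kl}/\xi'_{kl})$ does not depend on $k,l$. Exchanging $S$ with $S'$
and $i$ with $j$, we may assume that $\varepsilon\ge0$. Let $E(k,l)$ be the number of low
elements of $B_i\setminus k$ minus that of $B_j\setminus l$.

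We apply Lemma~\ref{lem:forced}(3) to the ray of $\nu_J$, with $J=\{k,l,m\}$ as in
Lemma~\ref{lem:slopes}. If $E(k,l)\ne0$, the top rows $\eta$ are those with
$\theta_n=\mu$, and $E(k,l)$ is the excess of top rows of $\xi'$. They satisfy
$\ord\eta_l-\ord\xi_{kl}=\mu-\theta_k$ and $\ord\eta_k-\ord\xi'_{kl}=\mu-\theta_l$. Hence
\[
E(k,l)>0\ \Rightarrow\ \theta_k=\mu,\qquad
E(k,l)<0\ \Rightarrow\ \theta_l=\mu\ \text{ and }\ \mu-\theta_k\le-\varepsilon .
\]
If some $k$ is low, then $E(k,l)=0$ for all $l$. So the elements of $B_j$ are all low or
none of them is. In the first case all of $B_i\cup B_j$ would be low, which is absurd. In
the second case $k$ is the only low element. If no $k$ is low and $l$ is low, then
$E(k,l)\ge0$ says that $l$ is the only low element.
\end{proof}

\begin{corollary}\label{cor:kappa}
One has $\kappa=1$. If $(i\ j)$ is a cycle of $\sigma$, then $a_{ij}=1$. If $\sigma$ is a
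$4$-cycle, then $a_{i\sigma^2(i)}=1$.
\end{corollary}

\begin{proof}
If $\sigma$ is the identity or a $3$-cycle, then \eqref{eq:prod}, for $k$ in a fixed
block, gives $\kappa^{r-1}=1$. In general, Lemma~\ref{lem:orders} gives
$\max_{B_i}\ord u_n-\max_{B_{\sigma(i)}}\ord u_n=\ord(\kappa a_{i\sigma(i)})$ for all $p$.
So the product of the $\kappa a_{i\sigma(i)}$ along a nontrivial cycle is $1$.

If $(1\ 2)$ is a cycle, then $\kappa a=1$. Also $\#B_1=\#B_2$ and $\#B_3=\#B_4$, and
\eqref{eq:prod} for $k\in B_1$ reads $\kappa^{r-1}a^{r-4}=1$. If $\sigma=(1\ 3\ 2\ 4)$,
then $\kappa^2=a$, and \eqref{eq:prod} reads $\kappa^{r-1}a^{-(r-4)/2}=1$. In both cases
$\kappa=a=1$.
\end{proof}

\subsection{The case $a=1$}

\begin{proposition}\label{prop:not1}
None of $a,b,c$ is equal to $1$. Consequently $\sigma$ is the identity or a $3$-cycle.
\end{proposition}

\begin{proof}
The second assertion follows from the first by Corollary~\ref{cor:kappa}. Assume that
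$a=1$, so that $c=1/b\ne1$.

\emph{Step 1: reduction to two cases.} Suppose that $j=\sigma(i)$, $\sigma(j)\ne i$,
$a_{ij}>1$, and $\rho=1$ on the pairs in $B_j$. Take distinct $l,m\in B_j$, and put
$J=B_i\cup l$ and $\eta=(\xi'_m)_J$. By Lemma~\ref{lem:slopes} there is no row of $\xi$ on
the ray of $\eta$, so $1-\ut^\eta$ divides $P_J$. The coefficients of $P_J$ on $\Z\eta$
then add up to zero. By Theorem~\ref{thm:D}(a), $s\eta$ is maximal in $S_J$ for some
integer $s\ge1$. But $s(\xi_m)_J\in S_J$ dominates $s\eta$, because $\rho_{ml}=1$ and
$\rho_{mk}=a_{ij}^{-2}<1$ for $k\in B_i$. This is a contradiction.

If $\sigma$ is a $4$-cycle, the numbers $a_{i\sigma(i)}$ are alternately $b$ and $1/b$,
and $\rho=1$ inside each block. So this case is excluded. If $\sigma$ is a $3$-cycle, we
can renumber the blocks so that $\sigma=(1\ 2\ 3)$ and still $a=1$. Then $\rho=1$ inside
$B_3$, so $a_{23}=c>1$ is excluded. By Corollary~\ref{cor:kappa}, and after renumbering,
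two cases remain. In each of them we choose indices $k,l$.
\begin{itemize}
\item[(I)] $\sigma$ preserves $\{1,2\}$, $b>1$, and either $\#B_1\ge2$ or $r=4$. Take
$k\in B_1$ and $l\in B_3$.
\item[(II)] $\sigma=(1\ 2\ 3)$ and $b>1$. Take $k\in B_2$ and $B_4=\{l\}$.
\end{itemize}

\emph{Step 2: the numbers $u_n$.} Call $p$ \emph{neutral} if $\ord b=0$. For such a prime,
$\ord\xi_{mn}=\ord\xi'_{mn}=\ord u_m+\ord u_n$. Let $L$ be the set of $n\in I$ for which
$\ord u_n$ is not maximal. We claim that $\#L\le1$.

Let $m\in L$, $m'\ne m$ and $J=\{m,m'\}$. A row indexed by $n\notin L\cup J$ has
$m'$-coordinate of order greater than $\ord\xi_{mm'}=\ord\xi'_{mm'}$. By
Lemma~\ref{lem:forced}(3), every ray has as many such rows of $\xi$ as of $\xi'$. The same
then holds for the rows indexed by $L\setminus J$. Multiplying their slopes gives
\[
\prod_{n\in L\setminus J}\rho_{mn}=\prod_{n\in L\setminus J}\rho_{m'n}.
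\]
Put $\pi_m=\prod_{n\in L\setminus m}\rho_{mn}$ for $m\in I$. We see that $\pi_m$ has a
constant value $\pi$ on $L$, and that $\pi_{m'}=\pi\rho_{mm'}$ for $m\in L$,
$m'\notin L$. So $\rho_{mm'}$ does not depend on $m$, and $\rho_{mm'}^{\#L-1}=\pi$. If
$\#L\ge2$, then $\rho$ is constant on $L\times(I\setminus L)$. As $a,b,c$ are distinct,
whenever one of $L$, $I\setminus L$ meets $B_i$, the other meets at most one block besides
$B_i$. The first set then meets at least three blocks and the second at most two.
Exchanging their roles gives a contradiction, and the claim follows.

Thus there are pairwise coprime positive integers $d_n$, divisible only by neutral primes,
such that $\ord(d_nu_n)$ does not depend on $n$ when $p$ is neutral.

If $p$ is not neutral, put $G_i(z)=\sum_{n\in B_i}z^{\ord u_n}$. Lemma~\ref{lem:rows}, for
an index in $B_4$, gives $(G_1-G_2)(z^{\ord b}-z^{-\ord b})=0$. So $G_1=G_2$. If
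$\#B_1\ge2$ then $\sigma(1)=2$, and Lemma~\ref{lem:orders} applies. In any case $\ord u_n$
is constant on $B_1\cup B_2$. Hence $u_n=U/d_n$ on $B_1\cup B_2$, for a constant $U$. In
case (I) we have in the same way $u_n=V/d_n$ on $B_3\cup B_4$. In case (II),
Lemma~\ref{lem:orders} with $(i,j)=(3,1)$ gives $u_n=bU/(d_nf_n)$ on $B_3$, where the
$f_n$ are positive integers without neutral prime factors.

\emph{Step 3: a grid of maximal elements.} We now work in $S_{\{k,l\}}$, and all rows are
restricted to $\{k,l\}$. Put $\bb=(u_k,bu_l)$ and $\cc=(u_k,cu_l)$. By \eqref{eq:blocks}
the rows are as follows.
\begin{center}
\begin{tabular}{lcccc}\toprule
(I) & $n\in B_1\setminus k$ & $n\in B_2$ & $n\in B_3\setminus l$ & $n\in B_4$\\\midrule
$d_n\xi_n$ & $U\bb$ & $U\cc$ & $bV\cc$ & $cV\bb$\\
$d_n\xi'_n$ & $U\cc$ & $U\bb$ & $cV\bb$ & $bV\cc$\\\bottomrule
\end{tabular}

\medskip
\begin{tabular}{lccc}\toprule
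(II) & $n\in B_1$ & $n\in B_2\setminus k$ & $n\in B_3$\\\midrule
$d_n\xi_n$ & $U\cc$ & $b^2U\cc$ & $U\bb/f_n$\\
$d_n\xi'_n$ & $U\bb$ & $U\cc$ & $b^2U\cc/f_n$\\\bottomrule
\end{tabular}
\end{center}
In both cases $d_k\xi_{kl}=bUu_l$ and $\xi_{kl}=b^2\xi'_{kl}$. Let $\Lambda\subset\Z^2$ be
the group generated by the rows, and let $Y$ be the set of maximal elements of
$S_{\{k,l\}}$ in $\Lambda$. We claim that
\begin{equation}\label{eq:grid}
Y=F+G,\qquad\text{where } F=Y\cap\R_{\ge0}\cc,\quad G=Y\cap\R_{\ge0}\bb .
\end{equation}

Let $g$ be the greatest common divisor of the $\xi_{ln}$, $n\ne l$. By
Lemma~\ref{lem:rows} it also divides the $\xi'_{ln}$, hence all the $l$-coordinates in
$\Lambda$. By Theorem~\ref{thm:D}(d), $\#Y\le\xi_{kl}/g$. Let $h_b$ be the greatest common
divisor of the numbers of points of $Y$ on the lines parallel to $\bb$, and define $h_c$
with $\cc$. We show that $\xi_{kl}/g$ divides $h_bh_c$, that is,
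\begin{equation}\label{eq:count}
\ord(\xi_{kl}/\xi_{nl})\le\ord(h_bh_c)\qquad\text{for all $p$ and all $n\ne k,l$.}
\end{equation}

Suppose that $\gamma\in\Lambda$ and that $\Psi(\ut^\gamma)$ divides $P_{\{k,l\}}$. Then it
divides the part $\sum_{\alpha\in Y}\ut^\alpha$ supported on $\Lambda$, so $\Psi(1)$
divides the number of points of $Y$ on each line parallel to $\gamma$. Let $q_b$ and $q_c$
be the values at $z=1$ of \eqref{eq:psi} for the two rays. Each is the product of the
multipliers of the rows of $\xi'$ on the ray, divided by that for $\xi$. By
Lemma~\ref{lem:forced}(1) and \eqref{eq:prod},
\[
\ord h_b\ge\max(0,\ord q_b),\qquad\ord h_c\ge\max(0,\ord q_c),\qquad q_bq_c=b^2 .
\]

Let $p$ be not neutral. For $n\in B_1\cup B_2$, the left side of \eqref{eq:count} is $0$
or $\ord b^2$. For the other $n$ it is $\ord(bU/V)=\ord q_b$ in case (I), and
$\ord f_n\le\sum_{m\in B_3}\ord f_m=\ord q_b$ in case (II). So \eqref{eq:count} holds.

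Let $p$ be neutral. The left side is at most $\ord d_n$, and we may assume that $p$
divides $d_n$. If $\xi_n$ and $\xi'_n$ lie on different rays, then the number $q_b$ or
$q_c$ attached to the ray of $\xi_n$ has order $\ord d_n$. Otherwise we are in case (II),
with $n\in B_2\setminus k$. Take $m\in B_3$ and $J=\{k,l,m\}$. By Lemma~\ref{lem:slopes}
with $(i,j)=(2,3)$, the rows on the ray of $(\xi_n)_J$ are those of $\xi$ indexed by
$B_2\setminus k$ and those of $\xi'$ indexed by $B_3\setminus m$. For this ray
$\ord\Psi(1)\ge\ord d_n$. On $\{k,l\}$ the ray has the direction $\cc$, whereas $\xi_m$
has the direction $\bb$. So Lemma~\ref{lem:forced}(2) gives $\ord h_c\ge\ord d_n$. This
proves \eqref{eq:count}.

The set $Y$ contains $0$. It meets at least $h_b$ lines parallel to $\cc$, each in at
least $h_c$ points, and conversely. As $\#Y\le\xi_{kl}/g\le h_bh_c$, it is the set of all
the intersections of $h_b$ lines parallel to $\cc$ with $h_c$ lines parallel to $\bb$.
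This proves \eqref{eq:grid}, and also that $\#Y=\xi_{kl}/g$.

\emph{Step 4: the case $r>4$.} By the tables and Theorem~\ref{thm:D}(c), both
$\gamma=U\cc$ and $U\bb$ belong to $S_{\{k,l\}}\cap\Lambda$. Since $\#Y=\xi_{kl}/g$,
Theorem~\ref{thm:D}(d) gives $\beta\in Y$ with $\beta_l=\gamma_l-j\xi_{kl}$ for an integer
$j\ge0$. If $p$ divides $d_k$, all the $l$-coordinates in $\Lambda$ have order at least
$\ord(d_k\xi_{kl})$. So $d_k$ divides $j$. As $\gamma_l=b^{-2}d_k\xi_{kl}<d_k\xi_{kl}$, we
get $j=0$.

Now $\beta_k\ge\gamma_k$, because $\beta$ is maximal. Also $\beta_k\le\gamma_k$, because
$\beta$ lies in the cone spanned by $\cc$ and $\bb$, and $c<b$. So $\gamma=\beta$ is
maximal. But $U\bb$ dominates $\gamma$, a contradiction.

\emph{Step 5: the case $r=4$.} Here $k=1$, $l=3$, $\xi'_4=q_c\xi_2$ and
$\xi'_2=q_b\xi_4$. Moreover $\xi'_4$ dominates $\xi_4$, and $\xi'_2$ dominates $\xi_2$.
Let $s$ and $s'$ be the least positive integers with $s\xi_2\notin F$ and
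$s'\xi_4\notin G$.

Take the part of \eqref{eq:torres} supported on $\Lambda$, and then its lowest terms for a
linear form that vanishes on $\cc$ and is positive on $\bb$. By \eqref{eq:grid} this gives
\[
\frac{\sum_{\alpha\in F}\ut^\alpha}{1-\ut^{\xi'_4}}
=\frac{\sum_{\alpha\in F'}\ut^\alpha}{1-\ut^{\xi_2}},
\]
where $F'$ is the set of maximal elements of $S'_{\{1,3\}}$ in $\Lambda\cap\R\cc$. Since
$0\in F'$, we have $s\xi_2=\alpha+j\xi'_4$ with $\alpha\in F$ and $j\ge1$. In particular
$s\ge jq_c$. The element $s\xi_2$ of $S_{\{1,3\}}$ dominates $\alpha+j\xi_4$, so
$j\xi_4\notin G$ by \eqref{eq:grid}. Hence $j\ge s'$ and $s\ge q_cs'$.

Exchanging the two rays gives $s'\ge q_bs$. So $b^2=q_bq_c\le1$, a contradiction.
\end{proof}

\section{Recovering the semigroup}\label{sec:recover}

We no longer assume that the pair is connected. The following lemma will show that a
pair of different semigroups is connected automatically.

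\begin{lemma}\label{lem:last}
Let $\alpha_{12}=\alpha_{34}=\alpha$, $\alpha_{13}=\alpha_{24}=\beta$ and
$\alpha_{14}=\alpha_{23}=\gamma$ be real numbers with $\alpha+\beta+\gamma=0$, and let
$z\in\R^4$. Assume that, for each $i$, the lists $(z_j+\alpha_{ij})_{j\ne i}$ and
$(z_j-\alpha_{ij})_{j\ne i}$ agree up to a permutation. Then $\alpha\beta\gamma=0$.
\end{lemma}

\begin{proof}
The sums of squares give $\sum_{j\ne i}\alpha_{ij}z_j=0$. The matrix $(\alpha_{ij})$ with
zero diagonal has the eigenvalues $0,2\alpha,2\beta,2\gamma$, the first with eigenvector
$\e$. If $\alpha\beta\gamma\ne0$, then $z$ is constant. The sums of cubes then give
$0=\alpha^3+\beta^3+\gamma^3=3\alpha\beta\gamma$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S\ne S'$ be completely symmetric good semigroups in $\Z^r_{\ge0}$ with the same
Poincar\'e series. Then $r=3n+1$ with $n\ge1$. Moreover, $I$ is the disjoint union of one
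index $o$ and three blocks $B_i$, $i\in\Z/3$, of size $n$, and there are positive numbers
$u_k$ $(k\in I)$ and distinct positive numbers $c_1,c_2,c_3\ne1$ with $c_1c_2c_3=1$, such
that
\[
\begin{aligned}
\xi_{kl}&=u_ku_l\,c_i &&\text{if } k\in B_i,\ l=o,\ \text{ or if } k\in B_{i+1},\
l\in B_{i-1},\\
\xi_{kl}&=u_ku_l\,c_{i-1}^{-2} &&\text{if } k,l\in B_i .
\end{aligned}
\]
In all these cases $\xi'_{kl}=c_i^{-2}\xi_{kl}$. In particular $\xi'_{kl}\ne\xi_{kl}$ for
all $k\ne l$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:D}(e), the graph of the pairs with $\rho_{kl}\ne1$ has a component $J$
with $\#J\ge2$. For $m\notin J$ we have $(\xi_m)_J=(\xi'_m)_J$, so $P_J=P'_J$ by
\eqref{eq:torres}. Thus $(S_J,S'_J)$ is a connected pair. By
Proposition~\ref{prop:blocks}, Corollary~\ref{cor:kappa} and Proposition~\ref{prop:not1},
it has the stated form: number the blocks so that $\sigma$ is the identity or
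$(1\ 2\ 3)$, and put $B_4=\{o\}$ and $c_i=a_{i4}$.

It remains to prove that $J=I$. Let $k\notin J$, and let $Q=\{1,2,3,4\}$ consist of one
index from each of the four blocks. Then $Q$ is prime and $\rho_{kj}=1$ for $j\in Q$. If
$Q\cup k$ were not prime, Lemma~\ref{lem:extend}(3) would give $i\in Q$ with
$\rho_{ij}=\rho_{kj}=1$ for $j\in Q\setminus i$, which is false. So
$K'_{Q\cup k}\propto K_{Q\cup k}$. Restricting to the variables $x_i,x_k$, we see that the
lists $(\xi_{ij}/\xi_{kj})$ and $(\xi'_{ij}/\xi_{kj})$, $j\in Q\setminus i$, agree up to a
permutation. Lemma~\ref{lem:last}, with $z_j=\log(u_j/\xi_{kj})$ and
$\alpha_{ij}=\log a_{ij}$, shows that one of $a,b,c$ is $1$. This contradicts
Proposition~\ref{prop:not1}.
\end{proof}

\begin{corollary}\label{cor:main}
The following statements hold in the class of completely symmetric good semigroups
$S\subset\Z^r_{\ge0}$.
\begin{enumerate}
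\item[(1)] If $r\not\equiv1\pmod3$, then $P_S$ determines $S$.
\item[(2)] For any fixed $i\ne j$, the pair $(P_S,\xi_{ij})$ determines $S$.
\item[(3)] At most two semigroups have the same Poincar\'e series.
\item[(4)] If $P_S$ is the series of a plane curve, then $S$ is the semigroup of that
curve.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) and (2) are immediate from Theorem~\ref{thm:main}. In the situation of that theorem,
the four blocks are the classes of twins of $\xi$ in $I$. On a quadruple meeting all of
them, $\xi$ determines the numbers $a_{ij}$ of \eqref{eq:abc}, and $\rho=a_{ij}^{-2}$.
Inside a block, $\rho_{kl}=\rho_{ko}$. So $\xi$ determines $\xi'$, and (3) follows from
Theorem~\ref{thm:D}(e).

For a plane curve, $\xi_{ij}$ is the intersection multiplicity of two branches. If $m_i$
are the multiplicities of the branches, then $m_im_j/\xi_{ij}$ is an ultrametric, by a
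theorem of P\l oski (see \cite{GGP}). In each quadruple, two branches at minimal distance
are therefore twins. So no quadruple is prime, whereas the arrays of
Theorem~\ref{thm:main} have prime quadruples. This proves (4).
\end{proof}

\begin{remark}\label{rem:four}
Let $r=4$, and let $a,b,c$ be defined by \eqref{eq:abc}, so that
$a^6=(\xi_{12}\xi_{34})^2/(\xi_{13}\xi_{24}\xi_{14}\xi_{23})$. If $P_S$ does not determine
$S$, then $a^2,b^2,c^2$ are distinct rational numbers different from $1$. Moreover, at
every prime at least one of them has order zero. This follows from Lemmas~\ref{lem:rows}
and \ref{lem:last}, with $z_j=\ord u_j$ and $\alpha_{ij}=\ord a_{ij}$.
\end{remark}

\medskip
\noindent{\bf Open problem.}
Does a pair as in Theorem~\ref{thm:main} exist? We know no example, and a negative answer
would extend Corollary~\ref{cor:main}(1) to every $r$. The proof of
Proposition~\ref{prop:not1} uses $a=1$ to find rows that dominate one another, and to
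show that the cyclotomic factors account for all the points of $Y$. We have no substitute
for these two facts when $a,b,c\ne1$, already for $r=4$.

\end{document}
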